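\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Belief Propagation for Matchings with Odd Cycles:\\
A Short Proof of Convergence and Correctness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit max-product Belief Propagation (BP) for the Maximum Weight Matching (MWM) problem. Ahn, Chertkov, Gelfand, Park and Shin proved that BP, run on a suitably transformed graph, finds the MWM whenever the Linear Programming (LP) relaxation with edge-disjoint odd-cycle constraints has a unique optimum and that optimum is integral. Their proof, like the later one of Park and Shin, builds a path in a computation tree and then repairs the ends of the path. We give a short proof that works directly with the update rules. Once the messages are shifted by a dual solution, the worst of them improves by a fixed amount every two iterations until it is nonnegative, and from then on every belief is correct. The argument recovers the original convergence rate with an explicit constant and allows any positive initial messages.
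\end{abstract}

\section{Introduction}

Graphical Models (GMs) describe a probability distribution as a product of local factors, and max-product Belief Propagation (BP) is a standard distributed heuristic for finding a most likely, or Maximum A Posteriori (MAP), assignment. On a GM with loops it need not converge. The Maximum Weight Matching (MWM) problem is one of the few loopy settings in which its behavior is well understood. BP finds a unique MWM of a bipartite graph \cite{BSS}, and it succeeds on a general graph when the basic Linear Programming (LP) relaxation has a unique optimum and that optimum is integral \cite{San,SMW,BBCZ}. Even and Halabi \cite{EH} extended this to a class of packing and covering problems.

Odd-cycle inequalities make the relaxation tight on more instances, but adding them as factors can destroy the convergence of BP. Ahn, Chertkov, Gelfand, Park and Shin \cite{ACGPS} overcame this by replacing each cycle with a star. Their main theorem says that BP on the transformed GM converges to the MAP assignment whenever the strengthened LP has a unique optimum and that optimum is integral. The proof flips variables along a path in the computation tree of BP and projects the path to a direction in the LP. If the path reaches a leaf, the direction may be infeasible, and a nested case analysis corrects it. Park and Shin \cite{PS} later gave a general convergence criterion which covers this model, and theirs is the simplest earlier proof that we know. It keeps the tree and the path, and makes the correction through a lemma on nearly feasible points of a polytope. Their iteration bound carries an extra factor that depends on the constraint matrix.

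In this paper we prove the theorem of \cite{ACGPS}, including its rate, by an induction on time. We measure each message by how strongly it favors the optimal value of its variable, and shift it by a constant obtained from LP duality. A shifted message leaving a factor is then nonnegative or at least as large as some message entering it, while a shifted message passing through a variable gains a fixed positive amount. These two inequalities give the theorem. No computation tree or feasible direction is constructed, so there is nothing to repair, and the values $0$ and $1$ are treated together. The only result used without proof is LP duality.

The ingredients have earlier sources. The transformation and the change of variables in Section~\ref{sec:lemma} come from \cite{ACGPS}. The exchange property in Lemma~\ref{lem:exchange} is condition C3 of \cite{PS} for this model, and a form of it already appears in \cite{ACGPS}. Both papers check it by cases; we use instead the classical alternating-path argument \cite{Berge}, which is also what shows that the vertex sets covered by matchings form a delta-matroid \cite{Bouchet}. For matchings without cycle constraints, Sanghavi \cite{San} and Bayati, Borgs, Chayes and Zecchina \cite{BBCZ} sum dual variables along paths of the computation tree. Splitting weights among factors by a dual solution is the familiar reparameterization of MAP inference \cite{WJW,Werner}. Our contribution is to apply the exchange property and the dual solution to a single BP update, which makes the global construction unnecessary.

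\subsection{Organization}

Section~\ref{sec:pre} fixes notation for the LP and for BP. Section~\ref{sec:main} describes the transformed GM, states the theorem and proves it. Section~\ref{sec:concl} contains closing remarks.

\section{Preliminaries}\label{sec:pre}

\subsection{Linear Programming for Maximum Weight Matchings}

Let $G=(V,E)$ be a finite simple graph with $E\neq\emptyset$ and real edge weights $w=[w_e]$, and let $\delta(i)$ be the set of edges at $i\in V$. Let $\mathcal C$ be a family of odd cycles of $G$, which may share vertices but not edges. A cycle $C$ has length $|C|$, vertex set $V(C)$ and edge set $E(C)$.\footnote{Chords of $C$ do not belong to $E(C)$. This is the reading under which the transformation of \cite{ACGPS} is defined.} The relaxation of interest is
\begin{align*}
\mbox{C-LP}:\quad \max~ w\cdot x\quad\mbox{s.t.}\quad
&\sum_{e\in\delta(i)}x_e\le 1\quad(i\in V),\\
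&\sum_{e\in E(C)}x_e\le\frac{|C|-1}{2}\quad(C\in\mathcal C),\qquad x\in[0,1]^E .
\end{align*}
Its integral feasible points are the indicator vectors of matchings, so an integral optimum is an MWM.

We use LP duality with complementary slackness \cite[Chapter 7]{Schrijver} in the following form.
\begin{quote}
If $R$ is a polytope and $y^*$ maximizes $g\cdot y$ over $\{y\in R:Ay\le b\}$, then there is a vector $p\ge0$, with $p_i=0$ whenever $(Ay^*)_i<b_i$, such that $y^*$ maximizes $(g-A^{\top}p)\cdot y$ over all of $R$.
\end{quote}
Here $p$ is the part of an optimal dual solution that belongs to the rows of $A$.

\subsection{Belief Propagation with Variables on Edges}

Let $G'=(V',E')$ be a graph with edge weights $w'$, and let $\delta'(u)$ be the set of its edges at $u\in V'$. Put a binary variable on each edge and a factor $\psi_u:\{0,1\}^{\delta'(u)}\to\{0,1\}$ on each node, and consider the GM
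\begin{equation}\label{eq:gm}
\Pr[Y=y]~\propto~\prod_{e\in E'}\exp(w'_ey_e)\prod_{u\in V'}\psi_u(y_{\delta'(u)}),\qquad y\in\{0,1\}^{E'}.
\end{equation}
A MAP assignment maximizes $w'\cdot y$ among the assignments that satisfy all factors, i.e., make them all equal to $1$.

Max-product BP starts with all messages equal to $1$. For an edge $e=(u,v)$ and $z\in\{0,1\}$, its messages and beliefs are
\begin{align*}
m^{t+1}_{u\to e}(z)&=\max_{y\in\{0,1\}^{\delta'(u)}:\,y_e=z}~\psi_u(y)\prod_{f\in\delta'(u)\setminus e}m^t_{f\to u}(y_f),\\
m^{t+1}_{e\to u}(z)&=\exp(w'_ez)\,m^t_{v\to e}(z),\\
n^t_e(z)&=\exp(w'_ez)\,m^t_{u\to e}(z)\,m^t_{v\to e}(z).
\end{align*}
The estimate $y^{\rm BP}_e(t)$ is the value of $z$ with the larger belief, and is undecided in case of a tie.

\section{Convergence and Correctness on the Transformed Graph}\label{sec:main}

The transformation of \cite{ACGPS} builds $G'$ from $G$ as follows. For each $C\in\mathcal C$, delete $E(C)$, add a node $i_C$, and join it to every $j\in V(C)$. We call the new edges \emph{spokes} and the surviving edges of $G$ \emph{ordinary}. An ordinary edge keeps its weight, and a spoke has weight
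\[
w'_{i_C,j}=\frac12\sum_{f\in E(C)}(-1)^{d_C(j,f)}w_f,
\]
where $d_C(j,f)$ is the distance along $C$ from $j$ to the nearer end of $f$. For $f\in E(C)$, write
\[
\ell_f(y)=\frac12\sum_{j\in V(C)}(-1)^{d_C(j,f)}y_{i_C,j}.
\]
The model C-GM$'$ is \eqref{eq:gm} with the factors
\begin{align*}
\psi_i(y)=1&\iff\sum_{e\in\delta'(i)}y_e\le1&&(i\in V),\\
\psi_{i_C}(y)=1&\iff\sum_{e\in\delta'(i_C)}y_e\le|C|-1~\mbox{ and }~\ell_f(y)\in\{0,1\}\mbox{ for all }f\in E(C)&&(C\in\mathcal C).
\end{align*}
The following is the main theorem of \cite{ACGPS} (Theorem 2 there).

\begin{theorem}\label{thm:main}
Suppose that C-LP has a unique optimum $x^*$ and that $x^*$ is integral. Then C-GM$'$ has a unique MAP assignment $y^*$, and $y^{\rm BP}(t)=y^*$ for all sufficiently large $t$. Moreover, the MWM $x^*$ is given by
\begin{equation}\label{eq:recover}
x^*_f=\begin{cases}\ell_f(y^*)&\mbox{if }f\in\bigcup_{C\in\mathcal C}E(C),\\ y^*_f&\mbox{otherwise.}\end{cases}
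\end{equation}
\end{theorem}

We assume the hypothesis of the theorem from now on. The number of iterations is bounded in Lemma~\ref{lem:main} below.

\subsection{Main Lemma behind Theorem \ref{thm:main}}\label{sec:lemma}

We first rewrite C-LP on the new graph, keeping the cycle constraints apart from the vertex constraints:
\begin{align*}
R&=\Big\{y\in[0,1]^{E'}:\sum_{e\in\delta'(i_C)}y_e\le|C|-1,~~0\le\ell_f(y)\le1\quad(C\in\mathcal C,\ f\in E(C))\Big\},\\
Q&=\Big\{y\in R:\sum_{e\in\delta'(i)}y_e\le1\quad(i\in V)\Big\}.
\end{align*}
Maximizing $w'\cdot y$ over $Q$ is the program called C-LP$'$ in \cite{ACGPS}.

Define a linear map $y=\Phi x$ by letting $y_e=x_e$ on ordinary edges and letting $y_{i_C,j}$ be the sum of $x$ over the two edges of $C$ at $j$. Then
\[
\ell_f(\Phi x)=x_f\qquad(f\in E(C)).
\]
Indeed, both ends of $f$ are at distance $0$ from $f$. Since $|C|$ is odd, the two ends of any other edge of $C$ have distances differing by one, so that edge cancels. As $|E'|=|E|$, it follows that $\Phi$ is a bijection. The same identity and the definition of $w'$ give $w'\cdot\Phi x=w\cdot x$. The map preserves the sum at each $i\in V$, and the sum of $\Phi x$ at $i_C$ is $2\sum_{f\in E(C)}x_f$. Hence $\Phi$ carries the feasible region of C-LP onto $Q$.

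The identity also explains the cycle factor:
\begin{equation}\label{eq:cover}
\psi_{i_C}(y)=1\iff\{j:y_{i_C,j}=1\}\mbox{ is the set of vertices covered by a matching of }C.
\end{equation}
If the factor is satisfied, then $\Phi^{-1}y$ is binary on $E(C)$, and its two values at $j$ add up to $y_{i_C,j}\le1$, so it is such a matching. Conversely, a matching of $C$ has at most $(|C|-1)/2$ edges, so its image satisfies the factor.

Thus $y^*:=\Phi x^*$ satisfies all factors and is the unique maximizer of $w'\cdot y$ over $Q$. Every assignment satisfying all factors lies in $Q$, so $y^*$ is the unique MAP assignment, and \eqref{eq:recover} holds. As in \cite{ACGPS}, put
\[
w'_{\max}=\max_{e\in E'}|w'_e|,\qquad c'=\inf_{y\in Q\setminus\{y^*\}}\frac{w'\cdot(y^*-y)}{\|y^*-y\|_1}.
\]
Writing $y$ as a convex combination of vertices of $Q$ shows that the infimum is attained at a vertex other than $y^*$. Therefore $0<c'\le w'_{\max}$. What remains of Theorem~\ref{thm:main} is contained in the next lemma.

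\begin{lemma}\label{lem:main}
For every $e\in E'$ and every $t\ge2\lceil3w'_{\max}/c'\rceil$,
\[
\log\frac{n^t_e(y^*_e)}{n^t_e(1-y^*_e)}~\ge~c'~>~0.
\]
\end{lemma}

This is the rate $O(w'_{\max}/c')$ of \cite[Lemma 3]{ACGPS}. If $c$ is defined for C-LP as $c'$ is for C-LP$'$, then $c'\ge c/2$, because $\|\Phi x\|_1\le2\|x\|_1$ for all $x$. So the rate $O(w'_{\max}/c)$ stated there follows as well.

\subsection{Proof of Lemma \ref{lem:main}}

We describe assignments by where they differ from $y^*$. Let $s_e=2y^*_e-1\in\{-1,1\}$, so that flipping $y^*_e$ lowers the objective by $s_ew'_e$. Call $S\subseteq\delta'(u)$ \emph{admissible at $u$} if $\psi_u$ is still satisfied after $y^*$ is flipped on $S$. The empty set is admissible. We need two facts about admissible sets, neither of which involves BP.

\begin{lemma}\label{lem:exchange}
If $S$ is admissible at $u$ and $e\in S$, then there is $P\subseteq S$ with $e\in P$ and $|P|\le2$ such that both $P$ and $S\setminus P$ are admissible at $u$.
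\end{lemma}

\begin{proof}
If $u\in V$, then $y^*$ and its flip each have at most one $1$ at $u$. Hence $|S|\le2$, and we take $P=S$.

If $u=i_C$, identify each spoke with its end in $V(C)$. By \eqref{eq:cover}, $y^*$ and its flip on $S$ come from matchings $M^*$ and $M$ of $C$, and $S$ is the set of vertices of degree one in $M^*\triangle M$. The component of $M^*\triangle M$ containing $e$ is therefore an alternating path $\Pi$ from $e$ to another element of $S$. Let $P$ consist of its two ends. Switching either matching along $\Pi$ gives a matching whose set of covered vertices has changed exactly on $P$. So $M^*\triangle\Pi$ shows that $P$ is admissible, and $M\triangle\Pi$ shows that $S\setminus P$ is.
\end{proof}

The second fact divides the cost of flipping an edge between its two ends, with $c'$ to spare.

\begin{lemma}\label{lem:dual}
There are numbers $\lambda_{u,e}$, for $u\in V'$ and $e\in\delta'(u)$, such that
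\begin{itemize}
\item[(a)] $\sum_{e\in S}\lambda_{u,e}\ge0$ whenever $S$ is admissible at $u$;
\item[(b)] $s_ew'_e-\lambda_{u,e}-\lambda_{v,e}\ge c'$ for every $e=(u,v)\in E'$;
\item[(c)] $|\lambda_{u,e}|\le3w'_{\max}$ for all $u$ and $e\in\delta'(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
On $Q$ we have $\|y^*-y\|_1=s\cdot(y^*-y)$, so the definition of $c'$ says that $y^*$ maximizes $(w'-c's)\cdot y$ over $Q$. Apply duality to the vertex constraints. We obtain $p_i\ge0$ for $i\in V$, with $p_i=0$ unless $x^*$ covers $i$, such that $y^*$ maximizes $\sum_e(w'_e-c's_e-p(e))y_e$ over $R$. Here $p(e)$ is the sum of $p_i$ over the ends of $e$ that lie in $V$. If $S$ is a single ordinary edge, or is admissible at some $i_C$, then flipping $y^*$ on $S$ gives a point of $R$, and so
\begin{equation}\label{eq:flip}
\sum_{e\in S}\big(s_ew'_e-c'-s_ep(e)\big)\ge0.
\end{equation}
Define
\[
\lambda_{i,e}=s_ep_i\quad(i\in V),\qquad\lambda_{i_C,e}=s_ew'_e-c'-s_ep(e)\quad(C\in\mathcal C).
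\]

At $i_C$, (a) is \eqref{eq:flip}. At $i\in V$, the sum in (a) is $p_i$ times the decrease in the number of ones at $i$. That number cannot increase if $i$ is covered, and $p_i=0$ otherwise.

For a spoke, (b) holds with equality. For an ordinary edge $e$, it is \eqref{eq:flip} with $S=\{e\}$.

For (c), it suffices to show that $p_i\le2w'_{\max}-c'$. This is clear if $p_i=0$. Otherwise, remove from $x^*$ the edge covering $i$. This flips $y^*$ from $1$ to $0$ on a set $S$ that meets $\delta'(i)$ and is either one ordinary edge or an admissible pair of spokes. By \eqref{eq:flip},
\[
p_i\le\sum_{e\in S}p(e)\le|S|\,(w'_{\max}-c')\le2w'_{\max}-c'.\qedhere
\]
\end{proof}

We now turn to the messages. They are all positive, since each factor allows both values of each of its variables. Let
\[
a^t_{u\to e}=\log\frac{m^t_{u\to e}(y^*_e)}{m^t_{u\to e}(1-y^*_e)},\qquad
a^t_{e\to u}=\log\frac{m^t_{e\to u}(y^*_e)}{m^t_{e\to u}(1-y^*_e)}.
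\]
For $e=(u,v)$, and with $S$ ranging over the sets admissible at $u$, the update rules read
\begin{align}
a^{t+1}_{e\to u}&=s_ew'_e+a^t_{v\to e},\label{eq:var}\\
a^{t+1}_{u\to e}&=\min_{S\ni e}\sum_{f\in S\setminus e}a^t_{f\to u}-\min_{S\not\ni e}\sum_{f\in S}a^t_{f\to u}.\label{eq:fac}
\end{align}
Define the shifted messages
\[
r^t_{u\to e}=a^t_{u\to e}+\lambda_{u,e},\qquad r^t_{e\to u}=a^t_{e\to u}-\lambda_{u,e}.
\]

{\bf A variable gains $c'$.} By \eqref{eq:var} and Lemma~\ref{lem:dual}(b),
\begin{equation}\label{eq:gain}
r^{t+1}_{e\to u}=(s_ew'_e-\lambda_{u,e}-\lambda_{v,e})+r^t_{v\to e}~\ge~c'+r^t_{v\to e}.
\end{equation}

{\bf A factor creates no new deficit.} Let $S$ attain the first minimum in \eqref{eq:fac}, and take $P$ from Lemma~\ref{lem:exchange}. The set $S\setminus P$ is a candidate for the second minimum, so $a^{t+1}_{u\to e}\ge\sum_{f\in P\setminus e}a^t_{f\to u}$. Adding $\lambda_{u,e}$ to both sides gives
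\begin{equation}\label{eq:keep}
r^{t+1}_{u\to e}~\ge~\sum_{f\in P\setminus e}r^t_{f\to u}+\sum_{f\in P}\lambda_{u,f}~\ge~\min\Big\{0,\ \min_{f\in\delta'(u)}r^t_{f\to u}\Big\}.
\end{equation}
The last step holds because the first sum has at most one term and the second is nonnegative by Lemma~\ref{lem:dual}(a).

{\bf The deficit disappears.} Let $\rho_t=\min\{0,\min_{u,e}r^t_{u\to e}\}$. Together, \eqref{eq:gain} and \eqref{eq:keep} give
\[
\rho_{t+2}\ge\min\{0,\ \rho_t+c'\}.
\]
At time $0$ every $a^0$ is zero, so every shifted message is at least $-3w'_{\max}$ by Lemma~\ref{lem:dual}(c). Hence $\rho_0\ge-3w'_{\max}$, and $\rho_1\ge-3w'_{\max}$ by \eqref{eq:keep}. It follows that $\rho_t=0$ for all $t\ge2\lceil3w'_{\max}/c'\rceil$. For such $t$ and any $e=(u,v)$,
\[
\log\frac{n^t_e(y^*_e)}{n^t_e(1-y^*_e)}=(s_ew'_e-\lambda_{u,e}-\lambda_{v,e})+r^t_{u\to e}+r^t_{v\to e}~\ge~c'.
\]
This proves Lemma~\ref{lem:main}, and with it Theorem~\ref{thm:main}.\hfill$\Box$

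\section{Conclusion}\label{sec:concl}

The convergence of BP on C-GM$'$ reduces to the one-step inequalities \eqref{eq:gain} and \eqref{eq:keep}. The first uses that each variable lies in exactly two factors, which is what the transformation of \cite{ACGPS} achieves. The second uses that an alternating path has two ends.

The initial messages entered only through the bounds on $\rho_0$ and $\rho_1$. Convergence from an arbitrary start, known from \cite{PS}, therefore needs no further argument: if the initial messages are positive and their log-ratios are at most $B$ in absolute value, then Lemma~\ref{lem:main} holds for all $t\ge2\lceil(3w'_{\max}+B)/c'\rceil$. The half-integrality of C-LP, a separate result of \cite{ACGPS}, is neither used nor reproved here. It would be interesting to know whether similar inequalities can explain the behavior of BP when the optimum is half-integral, which is the case relevant to the cutting-plane heuristic of that paper.

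\end{document}
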